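\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GM}{\mathcal{GM}}
\newcommand{\AC}{\mathcal{AC}_4}
\newcommand{\AF}{\mathcal{AF}_4}
\newcommand{\SL}{\mathcal{SL}_4}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title[Extremal functions without templates]{The extremal functions for some classes of quaternary matroids, without templates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}

\begin{abstract}
Grace showed that the golden-mean matroids, and three related classes of quaternary matroids, have extremal function $\binom{r+3}{2}-5$ for large $r$. His proof assumes a hypothesis from matroid structure theory and uses frame templates and computer calculations. We give a short proof that needs none of these. It applies to all quaternary matroids that are representable in characteristic three.
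\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{extremal function} $h_{\mathcal N}(r)$ of a class $\mathcal N$ of matroids is the largest size of a simple member of $\mathcal N$ whose rank does not exceed $r$. We determine it, for large $r$, for four classes of \emph{quaternary}, or $\GF(4)$-representable, matroids. The class $\GM$ of \emph{golden-mean} matroids consists of the vector matroids of the real matrices whose nonzero subdeterminants are, up to sign, integer powers of $(1+\sqrt5)/2$. A quaternary matroid belongs to $\AC$ if it has a representation in every characteristic, to $\SL$ if it has one over every sufficiently large field, and to $\AF$ if it has one over every field with four or more elements.

\begin{theorem}
\label{thm:main}
If $r$ is sufficiently large, then
\[h_{\GM}(r)=h_{\AC}(r)=h_{\SL}(r)=h_{\AF}(r)=\binom{r+3}{2}-5.\]
\end{theorem}

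Archer \cite{archer} conjectured this value for $\GM$ and all $r\geq4$, and Welsh \cite{welsh} confirmed it for golden-mean matroids with a spanning clique. Grace \cite[Theorem 1.1]{grace} proved Theorem \ref{thm:main} under a hypothesis \cite[Hypothesis 6.2]{grace} drawn from the structure theory of Geelen, Gerards, and Whittle. His proof reduces frame templates to a normal form and then excludes a list of matrices by computer. We assume no hypothesis, and we prove the upper bound for a class containing all four classes.

\begin{theorem}
\label{thm:three}
Let $\M$ be the class of quaternary matroids that are representable over some field of characteristic $3$. If $r$ is sufficiently large, then $h_{\M}(r)=\binom{r+3}{2}-5$.
\end{theorem}

The formula has a simple explanation. Take $r+3$ points spanning an $r$-dimensional affine space over $\GF(4)$, and consider the directions of the lines joining them. If four of the points are collinear or five are coplanar, then at least five directions are lost. Our main observation, Theorem \ref{thm:five}, is that a set of points whose directions can be reproduced in characteristic $3$ has at most five points in affine circuits. Together with K\"onig's theorem, this settles the case of a spanning clique. It does the work of the computer-aided case analysis in \cite[Section 10]{grace}.

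The reduction to a spanning clique follows the method of Geelen and Nelson \cite{gn}, who suggested applying it to golden-mean matroids. That method was developed further in \cite{gnw} and applied to $\Delta$-modular matroids in \cite{ow,pswx}. In particular, Lemmas \ref{lem:lift} and \ref{lem:link} and the argument of Section \ref{sec:extremal} are adaptations of arguments in \cite{gn}; we prove the versions that we need. One feature of our classes requires extra care: they may contain spikes of arbitrarily large rank.

Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:affine} gives the lower bound and proves Theorem \ref{thm:five}, and Section \ref{sec:spanning} applies it to spanning cliques. Sections \ref{sec:spikes} and \ref{sec:minors} pass to highly connected matroids. The two theorems above are proved in Section \ref{sec:extremal}.

\section{Preliminaries}
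\label{sec:prelim}

Our matroid terminology is that of Oxley \cite{oxley}. We write $|M|$ for the number of elements of $M$ and $\varepsilon(M)$ for the number of its rank-$1$ flats. The \emph{nullity} of a set $X$ is $|X|-r(X)$. A \emph{clique} is a matroid isomorphic to some $M(K_n)$. Over any field, the representation of a clique is unique up to row operations and column scaling \cite[Proposition 6.6.5]{oxley}. Once a representation is fixed, we identify elements with their vectors. Throughout, $\GF(4)=\{0,1,\omega,\omega^2\}$, the class $\M$ is as in Theorem \ref{thm:three}, and
\[f(r)=\binom{r+3}{2}-5=\binom{r+1}{2}+2r-2.\]
Note that $f(r)-f(r-1)=r+2$.

Let $\lambda_M(A)=r(A)+r(E(M)-A)-r(M)$. This function is submodular, and $\lambda_N(A\cap E(N))\leq\lambda_M(A)$ if $N$ is a minor of $M$. We say that $M$ is \emph{vertically $k$-connected} if
\begin{equation}
\label{eq:conn}
r(A)+r(B)-r(M)\geq\min\{k,r(A),r(B)\}\quad\text{whenever }A\cup B=E(M).
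\end{equation}

Besides the theorems of K\"onig and Ramsey, we quote three results. The first is a part of the Growth Rate Theorem, and the second is a form of Tutte's Linking Theorem; see also \cite[Section 2]{gn}.

\begin{theorem}[Geelen and Whittle \cite{gw}]
\label{thm:gw}
For each $n$ there is a constant $c$ such that every quaternary matroid $M$ with $\varepsilon(M)>c\,r(M)$ has an $M(K_n)$-minor.
\end{theorem}

\begin{theorem}[Geelen, Gerards, and Whittle \cite{ggw}]
\label{thm:tutte}
Let $X$ and $Y$ be disjoint sets in a matroid $M$, and suppose that $\lambda_M(A)\geq k$ whenever $X\subseteq A\subseteq E(M)-Y$. Then $M$ has a minor $N$ on $X\cup Y$ with $N|X=M|X$, $N|Y=M|Y$, and $\lambda_N(X)\geq k$.
\end{theorem}

The third is Vertigan's characterization \cite[Theorem 4.9]{pvz}: a matroid is golden-mean if and only if it is representable over $\GF(4)$ and $\GF(5)$, and such a matroid is representable over $\GF(p^2)$ for every prime $p$. We use it only for the case $\mathcal N=\GM$ of the inclusions
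\begin{equation}
\label{eq:inclusions}
\AF\subseteq\mathcal N\subseteq\M\quad\text{for }\mathcal N\in\{\GM,\AC,\SL,\AF\}.
\end{equation}

For scalars $c_1,\ldots,c_m$ and a set $I$ of indices, write $c(I)=\sum_{i\in I}c_i$.

\begin{lemma}
\label{lem:sums}
Let $c_1,\ldots,c_m$ be nonzero elements of $\GF(4)$, and let $c'_1,\ldots,c'_m$ lie in a field of characteristic $3$. Suppose that $c(I)=0$ exactly when $c'(I)=0$. Then no three of the $c_i$ are equal, and $m\leq4$.
\end{lemma}

\begin{proof}
Suppose that three disjoint sets have the same nonzero $c$-sum. Their $c'$-sums are nonzero, but any two of these sums add to zero, which is impossible. In particular, no three $c_i$ are equal. If $m\geq5$, then by scaling and reordering we may take $c_1=c_2=1$. The remaining terms include both $\omega$ and $\omega^2$, giving a third set with sum $1$.
\end{proof}

\section{Affine Configurations}
\label{sec:affine}

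Let $A$ be a finite set of points in an affine space. Circuits, series classes, and nullity in $A$ refer to the matroid of affine dependence. The \emph{direction matroid} $D(A)$ has the pairs of points of $A$ as its elements, the pair $ab$ being represented by $a-b$.

We begin with the lower bound. The matroid constructed here is the matroid $T^2_r$ of Semple \cite{semple}.

\begin{lemma}
\label{lem:lower}
For each $r\geq1$, the class $\AF$ contains a simple matroid of rank $r$ and size $f(r)$.
\end{lemma}

\begin{proof}
Over any field with at least four elements, let $A$ consist of four collinear points and $r-1$ further points, together spanning an affine space of dimension $r$. View a set $G$ of pairs as a graph on $A$. Every affine dependency is supported on the four collinear points. So if these lie in different components of $G$, the rank of $G$ in $D(A)$ is its graphic rank. Otherwise $G$ spans the direction of their line, and its rank is one more than its graphic rank after the four points are identified. Thus $D(A)$ does not depend on the field, and its only nontrivial parallel class consists of the six pairs of collinear points. Its simplification is the required matroid.
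\end{proof}

\begin{definition}
Let $A$ be a finite set in an affine space over $\GF(4)$. A \emph{twin} of $A$ is a set $\{a':a\in A\}$ in an affine space over a field of characteristic $3$ such that $a\mapsto a'$ is a bijection inducing an isomorphism of direction matroids.
\end{definition}

Passing to a twin preserves affine ranks and parallelism of lines. If $A$ has a twin, then so does every subset of $A$. So does the image of $A$ under projection along $a-b$, for $a,b\in A$: project the twin along $a'-b'$. A \emph{parallelogram} over $\GF(4)$ is a set of four noncollinear points with sum zero.

\begin{lemma}
\label{lem:circuits}
If $A$ has a twin, then its circuits have at most four points, and it contains no parallelogram.
\end{lemma}

\begin{proof}
Let $C$ be a circuit, and let $c$ and $c'$ be the coefficients of its affine dependency in $A$ and in the twin. Let $I$ be a nonempty proper subset of $C$. A spanning tree on $I$ and a spanning tree on $C-I$ together form a dependent set of $D(A)$ exactly when $c(I)=0$. The same holds for $c'$, so Lemma \ref{lem:sums} applies. A parallelogram would be a circuit with four equal coefficients.
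\end{proof}

\begin{lemma}
\label{lem:plane}
No set of six coplanar points has a twin.
\end{lemma}

\begin{proof}
Suppose that $A$ is such a set with a twin. Recall that an affine plane over $\GF(4)$ has five directions, and that each line has four points.

\begin{claim}
\label{cla:line}
If $a_0,a_1,a_2\in A$ lie on a line $\ell$ and $x,y\in A-\ell$ are distinct, then the line $xy$ contains some $a_i$.
\end{claim}

If $xy$ is parallel to $\ell$, then $x-y=a_i-a_j$ for some $i,j$, and we have a parallelogram. Suppose that $xy$ meets $\ell$ in its fourth point, which we take as the origin. After relabeling, $y=\omega x$ and $a_{i+1}=\omega a_i$, with indices modulo $3$. So $xa_i$ is parallel to $ya_{i+1}$ for each $i$. In the twin, place the origin where the two corresponding lines meet, and write $y'=tx'$. The parallelisms give $a'_{i+1}=ta'_i$, so $t^3=1$. In characteristic $3$ this forces $t=1$, so $x'=y'$. This contradiction proves the claim.

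The claim shows that no four points of $A$ are collinear: the line through the other two would miss three of them.

Suppose that $a,b,c\in A$ are collinear, and let $x,y,z$ be the other points. They are not collinear, since their line would contain a fourth point of $A$. By Claim \ref{cla:line}, we may label so that $abc$, $ayz$, $bxz$, and $cxy$ are lines. These four lines meet pairwise, and each of $ax$, $by$, and $cz$ meets all four. Hence $ax$, $by$, and $cz$ all have the fifth direction. The twin and the common point at infinity of these three lines then form a Fano plane in characteristic $3$, which is impossible.

So no three points are collinear. Each point is then joined to the others in five different directions, and the parallel classes of $D(A)$ are five perfect matchings. We may call the first two $\{ab,cd,ef\}$ and $\{ac,be,df\}$. The others are forced to be $\{ad,bf,ce\}$, $\{af,bc,de\}$, and $\{ae,bd,cf\}$. In the twin, make the first class vertical, and let $s_1,s_2,s_3,s_4$ be the slopes of the other four, in the order listed. Since $ab$ and $cd$ are vertical, the slopes of $ac$ and $bd$ have the same sum as those of $ad$ and $bc$. Thus $s_1+s_4=s_2+s_3$. Using $ab$ and $ef$ instead gives $s_2+s_4=s_1+s_3$. Adding, we get $s_3=s_4$, a contradiction.
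\end{proof}

\begin{theorem}
\label{thm:five}
If $A$ has a twin, then at most five points of $A$ lie in circuits. In particular, $A$ has nullity at most $2$.
\end{theorem}

\begin{proof}
The second assertion follows from the first because no five points are collinear. Suppose that the first fails, and let $B\subseteq A$ be minimal such that $|B|\geq6$ and $B$ has no coloops. By Lemma \ref{lem:circuits}, $B$ has nullity at least $2$. Deleting a series class lowers the nullity by one and creates no coloops, so it leaves at most five points.

If some series class is a single point, then $|B|=6$. The other five points do not form a circuit, so $B$ has nullity at least $3$, contrary to Lemma \ref{lem:plane}. Hence every series class has at least two points, and there are at most three classes. If their number equals the nullity, then $B$ is the direct sum of its classes. Each class is then a circuit, with at least three points, so there are two classes. Otherwise there are three classes and the nullity is $2$. The complement of each class is then a circuit, with at most four points, so each class has two points. We treat these cases in turn, taking indices modulo $3$.

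\smallskip
\emph{Case 1: $B$ is the direct sum of two circuits.}
A four-point circuit is not a parallelogram, so it has points $a,b$ with different coefficients in its dependency. Projecting along $a-b$ turns it into a three-point circuit and preserves the direct sum. We may therefore assume that $B$ consists of collinear triples $a_0,a_1,a_2$ and $b_0,b_1,b_2$ on skew lines.

Over either field, for a permutation $\sigma$, the three vectors $a_i-b_{\sigma(i)}$ are dependent exactly when the triples $(a_i)$ and $(b_{\sigma(i)})$ have proportional affine dependencies. Over $\GF(4)$, we may label so that $(a_i)$ and $(b_i)$ both have dependency $(1,\omega,\omega^2)$. The condition then holds for the three cyclic shifts and for no other $\sigma$. So the dependency of $(b'_i)$ is proportional to its own cyclic shift. The ratio $t$ satisfies $t^3=1$, so $t=1$ and this dependency is constant. But then the condition holds for all six permutations, a contradiction.

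\smallskip
\emph{Case 2: $B$ has three series classes $\{a_i,b_i\}$, any two of which form a circuit.}
The three lines $a_ib_i$ are pairwise coplanar and span a space of dimension $3$. They are therefore parallel or concurrent, and the same alternative holds in the twin.

Suppose that they are parallel. There is no parallelogram, so the vectors $b_i-a_i$ are the three nonzero multiples of one vector, and their sum is zero. Hence the three vectors $b_{i+1}-a_i$ are dependent. In the twin, write $b'_i-a'_i=t_iu$. Modulo $u$, the vectors $b'_{i+1}-a'_i$ are the sides of a triangle, so their dependency has equal coefficients. Thus $t_0+t_1+t_2=0$. Interchanging the names $a_0$ and $b_0$ gives $-t_0+t_1+t_2=0$. So $t_0=0$, a contradiction.

Suppose that they are concurrent. In both spaces, take the common point as the origin. It is none of the six points, as a four-point circuit has no collinear triple. We may label so that $b_i=\omega a_i$. Then $a_ia_j$ is parallel to $b_ib_j$, so $b'_i=ta'_i$ for a single scalar $t$. With respect to the basis $a_0,a_1,a_2$, the vectors $b_{i+1}-a_i$ have determinant $\omega^3-1=0$. In the twin the corresponding determinant is $t^3-1$. So $t=1$ and $a'_i=b'_i$, a contradiction.
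\end{proof}

\section{Spanning Cliques}
\label{sec:spanning}

\begin{definition}
An element $e$ of a simple matroid $M$ is \emph{heavy} if
\[|M|-\varepsilon(M/e)\geq r(M)+3.\]
\end{definition}

Thus $e$ is heavy when contracting it loses more than $f(r)-f(r-1)$ points, where $r=r(M)$.

\begin{proposition}
\label{pro:spanning}
Let $M\in\M$ be simple, of rank $r$, with a spanning clique restriction.
\begin{itemize}
\item[(i)] The set of elements that are heavy in some restriction of $M$ has rank at most $6$.
\item[(ii)] If $r$ is sufficiently large, then $|M|\leq f(r)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V$ be the vertex set of the clique, and identify $V$ with the standard basis of $\GF(4)^V$. Represent $M$ by vectors with coordinate sum zero so that the clique consists of the \emph{edges} $u-v$, for $u,v\in V$. Do the same over a field of characteristic $3$.

Call a set $F\subseteq E(M)$ \emph{edge-free} if it spans no edge. Modulo the span of such a set, the vertices are distinct points of an affine space, and their affine dependencies are exactly the vectors in the span of $F$. Their direction matroid is the restriction of $M/F$ to the edges. The second representation of $M$ therefore provides a twin. By Theorem \ref{thm:five}, $r(F)\leq2$, and the supports of the members of $F$ cover at most five vertices. Taking $|F|=1$, we see from Lemma \ref{lem:circuits} that the support of each element has at most four vertices.

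Fix a maximal edge-free set $F$, and let $U$ be the union of the supports of its members. Let $z$ be an element that is not an edge and is not supported on $U$. By maximality, we may scale $z$ so that $z=(u-v)+w$, where $w$ is a nonzero vector in the span of $F$. The support of $w$ has at least three vertices and that of $z$ has at most four, so exactly one of $u,v$ lies outside $U$. Thus, after rescaling,
\[z=i-p,\]
where $i\in V-U$, and $p$ is a vector supported on $U$ that has coordinate sum $1$ and is not a vertex. (The vectors $p$ play the role of the columns of the matrix $P_1$ in \cite{grace}.) Form a bipartite graph $G$ by joining $i$ to $p$ for each such $z$.

Given a matching $i_1p_1,\ldots,i_tp_t$ of $G$, let $\pi$ be the linear map that sends each $i_j$ to $p_j$ and fixes all other vertices. The $t$ elements $i_j-p_j$ form a basis of its kernel. Since $\pi$ is injective on $V$, they form an edge-free set, and so $t\leq2$. By K\"onig's theorem, $G$ has a vertex cover $Q$ and a matching of the same size, with $|Q|\leq2$. Put $U^+=U\cup(Q\cap V)$. Then $|U^+|\leq7$, so the set of elements supported on $U^+$ has rank at most $6$.

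To prove (i), let $e$ be an element whose support contains a vertex $i\notin U^+$. Let $D$ be the set of all elements whose support contains $i$. It consists of $r$ independent edges and at most two other elements, because the neighbors of $i$ in $G$ lie in $Q$. So $D$ has nullity at most $2$. For any $X\subseteq E(M)$ containing $e$, the set $X-D$ lies in a hyperplane avoiding $e$, and so it remains simple when $e$ is contracted. Hence
\[|X|-\varepsilon((M|X)/e)\leq|X\cap D|\leq r(X)+2,\]
and $e$ is not heavy in $M|X$.

We now prove (ii). If $Q$ contains at most one of the vectors $p$, then the elements other than edges are supported on $U^+$, with at most $r+1$ exceptions. Thus $|M|\leq\binom{r+1}{2}+r+1+4^6$, which is at most $f(r)$ for large $r$.

Otherwise $Q=\{p,q\}$ is disjoint from $V$, and $G$ has a matching $ip,jq$. Let $\pi$ be the map defined by this matching, and let $A=V\cup\{p,q\}$. We claim that each element $z$ is a multiple of a difference of two points of $A$. This is clear unless $z$ is supported on $U$. In that case $\pi(z)=z$, so $\{z,i-p,j-q\}$ has rank $3$ and spans an edge $u-v$. Applying $\pi$ shows that the nonzero vector $\pi(u)-\pi(v)$ is a multiple of $z$, as claimed.

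The subset $\pi(V)$ of $A$ has nullity $2$ and has a twin. By Theorem \ref{thm:five}, it contains four collinear points or five coplanar points. So either six pairs of $A$ have a single direction, or ten pairs have at most five directions. As $|A|=r+3$, we get $|M|\leq\binom{r+3}{2}-5$.
\end{proof}

\section{Spikes}
\label{sec:spikes}

We want to detect heavy elements in sets of bounded rank. Large spikes are the only obstacle.

A \emph{spike} in $M$ with \emph{tip} $e$ and $m\geq3$ \emph{legs} $\{a_i,b_i\}$ is a set $\{e,a_1,b_1,\ldots,a_m,b_m\}$ such that each $\{e,a_i,b_i\}$ is a triangle and $\{a_1,\ldots,a_m\}$ is a circuit of $M/e$. It has rank $m$. In any representation we may scale the legs so that $b_i=a_i+e$. There is then a relation $\sum c_ia_i=c_0e$ whose \emph{coefficients} $c_1,\ldots,c_m$ are nonzero. The transversal of the legs that uses $b_i$ for $i\in I$ and $a_i$ for $i\notin I$ is dependent exactly when $c_0+c(I)=0$.

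\begin{lemma}
\label{lem:spike}
Let $S$ be a spike with tip $e$ and $m$ legs in a matroid $M\in\M$.
\begin{itemize}
\item[(i)] If $m\geq5$, then $M|S$ is not binary, and its coefficients over $\GF(4)$ are all equal.
\item[(ii)] If $m\geq9$, then $(M|\cl(S))/e$ is binary, and $M/z$ has a spike with at least five legs for every $z\notin\cl(\{e\})$.
\end{itemize}
\end{lemma}

\begin{proof}
If some transversal is dependent, we may call it $\{a_1,\ldots,a_m\}$. Then $c_0=0$ over both fields, and Lemma \ref{lem:sums} gives $m\leq4$. So when $m\geq5$, the sums $c(I)$ cannot cover the field in any representation of $M|S$. This rules out $\GF(2)$, and it rules out two different coefficients over $\GF(4)$. Thus (i) holds.

For (ii), work over $\GF(4)$, so that $\sum a_i\equiv0$ modulo $e$. If $z\notin\cl(S)$, then $S$ is a spike in $M/z$. If $z\in\cl(S)-\cl(\{e\})$, write $z\equiv\sum z_ia_i$ modulo $e$. The $z_i$ take at least two values. By subtracting a constant from all of them, we may assume that $0$ is a least frequent one among the values taken. Then $I=\{i:z_i\neq0\}$ satisfies $5\leq|I|<m$. The legs indexed by $I$ form, with $e$, a spike in $M/z$ whose coefficients are the $z_i$. By (i) these are equal. So, modulo $e$, each such $z$ is a multiple of a $0$--$1$ combination of the independent vectors $a_1,\ldots,a_{m-1}$. Hence $(M|\cl(S))/e$ is binary.
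\end{proof}

\begin{lemma}
\label{lem:tip}
In a simple, vertically $6$-connected matroid $M\in\M$, at most one element is the tip of a spike with at least nine legs.
\end{lemma}

\begin{proof}
Suppose that there are two such spikes with different tips. Let $S$ be one of them, with tip $e$, and put $X=S-\{e\}$. Lemma \ref{lem:spike}(ii), applied to the other, gives a spike $Y$ in $M/e$ with $m\geq5$ legs. By adding parallel elements to $M$, we may assume that $X$ and $Y$ are disjoint. For a partition $(A,B)$ of $E(M/e)$ with $X\subseteq A$ and $Y\subseteq B$, applying (\ref{eq:conn}) to $A\cup\{e\}$ and $B\cup\{e\}$ gives $\lambda_{M/e}(A)\geq5$. By Theorem \ref{thm:tutte}, $M/e$ has a minor on $X\cup Y$ that preserves both restrictions and has rank at most $r_{M/e}(X)+m-5$.

As long as $X$ does not span, contract an element of a leg of $Y$ that is outside the closure of $X$, and delete its partner. This preserves the restriction to $X$ and leaves a spike with one leg fewer. After at most $m-5$ steps we reach a minor $N$ of $M/e$ that is spanned by $X$ and has a spike with at least five legs. Write $N=M'/e$, where $M'$ is a minor of $M$ in which $e$ is not a loop. Since $r_N(X)=r_{M/e}(X)$, the spike $M|S$ is a spanning restriction of $M'$. So $N$ is binary by Lemma \ref{lem:spike}(ii), contrary to Lemma \ref{lem:spike}(i).
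\end{proof}

\begin{lemma}
\label{lem:local}
Let $e$ be a heavy element of a simple matroid $M$. If $e$ is not the tip of a spike with at least nine legs, then $e$ is heavy in a restriction of $M$ of rank at most $22$.
\end{lemma}

\begin{proof}
Obtain $P$ from $E(M/e)$ by removing one element from each parallel class. Then $|P|=|M|-1-\varepsilon(M/e)\geq r(M/e)+3$. So $(M/e)|P$ has three circuits whose union $P_0$ has nullity $3$; take three fundamental circuits of one basis. A circuit of size $m\geq3$ in $(M/e)|P$ extends to a spike in $M$ with tip $e$ and $m$ legs. Hence each of the three circuits has rank at most $7$. Let $X$ be the union of the lines of $M$ through $e$ that meet $P_0$. Then $r(X)=r_{M/e}(P_0)+1\leq22$, and
\[|X|-\varepsilon((M|X)/e)\geq1+|P_0|=r(X)+3.\qedhere\]
\end{proof}

\section{Clique Minors}
\label{sec:minors}

The next two lemmas turn a clique minor into a clique restriction.

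\begin{lemma}
\label{lem:lift}
For all $k$ and $m$ there is an $n\geq m$ with the following property. Let $B$ and $C$ be disjoint sets in a matroid $M\in\M$ such that $(M/C)|B=M(K_n)$ and $r(B)+r(C)-r(B\cup C)\leq k$. Then the edge set $Y$ of some $K_m$-subgraph satisfies $M|Y=M(K_m)$.
\end{lemma}

\begin{proof}
Assume that $m\geq5$, and work over $\GF(4)$. The spans of $B$ and $C$ meet in a subspace $T$ with at most $4^k$ vectors. Number the vertices $0,\ldots,n-1$. After scaling, the edges $0u$ have vectors $x_u$ that are independent modulo $T$, and each other edge $uv$ has a vector $y_{uv}=x_u+x_v+t_{uv}$ with $t_{uv}\in T$. If $n$ is large, Ramsey's theorem lets us assume that $t_{uv}=t$ for all $1\leq u<v\leq m$. If $t=0$, these edges form the required clique. If $t\neq0$, contract $x_4$, $x_5$, and $y_{23}$. Then $x_1,x_2,x_3,y_{12},y_{13},y_{14},y_{45}$ become the seven nonzero $0$--$1$ combinations of the independent vectors $x_1,x_2,t$. This Fano minor is not representable in characteristic $3$.
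\end{proof}

\begin{lemma}
\label{lem:link}
For each $k$ there is an $n$ with the following property. If $M\in\M$ is vertically $k$-connected and has an $M(K_n)$-minor, and $X\subseteq E(M)$ has rank at most $k$, then some minor of $M$ has both $M|X$ and a spanning clique as restrictions.
\end{lemma}

\begin{proof}
Take $n$ large, and enlarge $X$ so that $r(X)=k$. Let $N$ be the clique minor. Call a set $A$ \emph{small} if $r_N(A\cap E(N))\leq k$. A graph or its complement is connected, so one side of every partition of $E(N)$ spans $N$. Hence, in any matroid with $N$ as a minor, every set $A$ satisfies
\begin{equation}
\label{eq:small}
\min\{r_N(A\cap E(N)),\,r_N(E(N)-A)\}\leq\lambda(A).
\end{equation}

Choose a minimal minor $M'$ of $M$ such that $N$ is a minor of $M'$, $M'|X=M|X$, and
\begin{equation}
\label{eq:linked}
\lambda_{M'}(A)\geq k\quad\text{for every small set $A$ containing $X$.}
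\end{equation}
The matroid $M$ itself qualifies, by (\ref{eq:conn}). Call $A\subseteq E(M')$ \emph{tight} if it is small, contains $X$, and has $\lambda_{M'}(A)\leq k$. For example, $\cl_{M'}(X)$ is tight.

The union of tight sets $A_1$ and $A_2$ is tight. Indeed, submodularity and (\ref{eq:linked}) give $\lambda_{M'}(A_1\cup A_2)\leq k$. Also $(A_1\cup A_2)\cap E(N)$ has rank at most $2k$ in $N$, so its complement spans $N$, and (\ref{eq:small}) shows that $A_1\cup A_2$ is small.

Every element $z\notin\cl_{M'}(X)\cup E(N)$ lies in a tight set. One of $M'\backslash z$ and $M'/z$ has $N$ as a minor, and both have $M|X$ as a restriction. By minimality, one of them has a small set $A\supseteq X$ with $\lambda(A)<k$. Then $A\cup\{z\}$ is tight.

So some tight set $A$ contains $E(M')-E(N)$. The edges in $A\cap E(N)$ meet at most $2k$ vertices; let $B$ be the edge set of a $K_{n-2k}$ avoiding those vertices. Write $N=M'/C\backslash D$. Since $C\subseteq A$ and $B\cap A=\emptyset$, the spans of $B$ and $C$ meet in dimension at most $\lambda_{M'}(A)\leq k$. Lemma \ref{lem:lift} gives $Y\subseteq B$ such that $M'|Y=N|Y$ is a clique of rank $k$.

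If $X\subseteq Z\subseteq E(M')-Y$ and $\lambda_{M'}(Z)<k$, then $Z$ is small by (\ref{eq:small}), contrary to (\ref{eq:linked}). So Theorem \ref{thm:tutte} gives a minor on $X\cup Y$ that preserves both restrictions and has $\lambda(X)\geq k=r(X)$. The clique $Y$ spans this minor.
\end{proof}

\begin{proposition}
\label{pro:heavy}
There are $k$ and $n$ such that, in every simple, vertically $k$-connected matroid $M\in\M$ with an $M(K_n)$-minor, the set of heavy elements has rank at most $7$.
\end{proposition}

\begin{proof}
Let $k=7\cdot22$, and take $n$ from Lemma \ref{lem:link}. Suppose that $M$ has eight independent heavy elements. By Lemmas \ref{lem:tip} and \ref{lem:local}, seven of them are each heavy in a restriction of rank at most $22$. Apply Lemma \ref{lem:link} to the union of these seven restrictions, and simplify. The result contradicts Proposition \ref{pro:spanning}(i).
\end{proof}

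\section{Extremal Functions}
\label{sec:extremal}

Fix $k$ as in Proposition \ref{pro:heavy}, and write $h=h_{\M}$. Since we may add coloops, $h(r)$ is attained in rank exactly $r$. For $s\geq1$, let
\[d(s)=h(k+s)-f(k+s),\]
which is nonnegative by Lemma \ref{lem:lower}.

\begin{lemma}
\label{lem:dense}
There is an $r_1$ such that every simple $M\in\M$ with $r(M)\geq r_1$ and $|M|\geq f(r(M))$ is vertically $k$-connected, and its set of heavy elements has rank at most $7$.
\end{lemma}

\begin{proof}
Let $M\in\M$ be simple, with rank $r=k+s$ and $|M|\geq f(r)$. Suppose that $s>s_0$, where $s_0>f(k)$ is a large constant. If $M$ is vertically $k$-connected, then the conclusion holds by Theorem \ref{thm:gw} and Proposition \ref{pro:heavy}.

Otherwise $E(M)=A\cup B$, where neither set spans and $r(A)+r(B)<r+k$. So there are positive integers $x\leq y$ with $x+y=s$ such that one of the sets has rank at most $k+x$ and the other has rank at most $k+y$. Since $f(k+x)+f(k+y)=f(r)+f(k)-xy$, we get
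\begin{equation}
\label{eq:split}
|M|-f(r)\leq d(x)+d(y)+f(k)-xy.
\end{equation}
As $xy\geq s-1$, this is impossible for large $s$, provided that $d$ is bounded.

To see that it is, choose $\nu\geq\max\{f(k),d(1),\ldots,d(s_0)\}$, and put $\psi(s)=\nu\min\{s,4\nu\}$. We show by induction that $d(s)\leq\psi(s)$. This holds for $s\leq s_0$. For $s>s_0$, take $M$ as above with $|M|=h(r)$. If $M$ is vertically $k$-connected, then some element is not heavy, and contracting it shows that $d(s)\leq d(s-1)\leq\psi(s)$. Otherwise (\ref{eq:split}) gives
\[d(s)\leq\psi(x)+\psi(y)+f(k)-xy.\]
If $s\leq4\nu$, then $\psi(x)+\psi(y)=\psi(s)$ and $xy\geq s-1\geq f(k)$. If $s>4\nu$, then $\psi(y)\leq\psi(s)$ and $xy\geq2\nu x\geq\psi(x)+f(k)$. In both cases $d(s)\leq\psi(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Lemma \ref{lem:lower} gives $h(r)\geq f(r)$. Call $M\in\M$ \emph{overfull} if $\varepsilon(M)>f(r(M))$, and suppose that there are overfull matroids of arbitrarily large rank. Observe that if $M$ is simple and overfull and $e$ is not heavy, then $M/e$ is overfull. Choose $m>\max\{r_1,8\}$ so that Proposition \ref{pro:spanning}(ii) holds for all $r\geq m-1$. Take $n$ from Lemma \ref{lem:lift} for the parameters $7$ and $m$.

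By Theorem \ref{thm:gw}, some overfull matroid has an $M(K_n)$-minor. Let $M_1$ be minor-minimal among such matroids. Then $M_1$ is simple. Choose an independent set $C$ such that $M_1/C$ has an $M(K_n)$-restriction. By minimality, every element of $C$ is heavy, so $|C|\leq7$ by Lemma \ref{lem:dense}. By Lemma \ref{lem:lift}, $M_1$ has an $M(K_m)$-restriction.

Now let $M_2$ be minor-minimal among overfull matroids with an $M(K_m)$-restriction, and let $Y$ be the ground set of that restriction. Again $M_2$ is simple, and every element of $H=E(M_2)-\cl(Y)$ is heavy. By Lemma \ref{lem:dense}, $M_2$ is vertically $k$-connected and $r(H)\leq7$. Applying (\ref{eq:conn}) to $\cl(Y)$ and $H$ gives $r(Y)+r(H)-r(M_2)\geq r(H)$. So $Y$ is a spanning clique of $M_2$, contrary to Proposition \ref{pro:spanning}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal N$ be any of the four classes. By Lemma \ref{lem:lower}, (\ref{eq:inclusions}), and Theorem \ref{thm:three}, we have $f(r)\leq h_{\AF}(r)\leq h_{\mathcal N}(r)\leq h_{\M}(r)=f(r)$ for all sufficiently large $r$.
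\end{proof}

\section{Summary}

The argument gives the same eventual extremal function for every class lying between $\AF$ and $\M$, such as the matroids representable over both $\GF(4)$ and $\GF(9)$. The rank that it requires is very large, so it does not settle Archer's conjecture in small ranks. Grace \cite{grace} also describes, under his hypotheses, the extremal matroids and all the highly connected members of the four classes. We have not reproved those further results.

\end{document}
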